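\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\usepackage{yhmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
{\theorembodyfont{\normalfont}\newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\normalfont}\newtheorem{remarks}[theorem]{Remarks}}
\newenvironment{proof}[1][Proof]
  {\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\hM}{{\widehat{M}}}
\newcommand{\wM}{{\wideparen{M}}}
\newcommand{\hSE}{{\widehat{\Sigma}_E}}
\newcommand{\wSE}{{\wideparen{\Sigma}_E}}

\begin{document}

\title{Spanning trees and the compactification\\ of $n$--body energy surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

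\begin{abstract}
Knauf and Montgomery compactified the energy surfaces of the $n$--body problem
with homogeneous pair potential to manifolds with corners, and extended the
time--changed flow to the boundary. We give a short, self-contained proof of
their theorem. One family of charts, indexed by ordered spanning trees, covers
collisions and spatial infinity at once, and the extension of the flow can be
read off in these charts. In logarithmic boundary coordinates the extended flow
is $C^\infty$.
\end{abstract}

\tableofcontents

%
\section{Introduction and Results}
%
Let $n\ge2$ masses $m_i>0$ move in $\bR^d$, with center of mass at the origin,
under the Hamiltonian
\begin{equation}
H(q,p)=\sum_{i=1}^n\frac{|p_i|^2}{2m_i}-U(q),\qquad
U(q)=\sum_{i<j}\frac{Z_{i,j}}{|q_i-q_j|^\alpha}.
\label{eq:H}
\end{equation}
Newtonian gravitation is the case $\alpha=1$, $Z_{i,j}=Gm_im_j$. Bodies can
collide or separate, so the energy surface $\hSE=H^{-1}(E)$ is not compact.
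{\sc Knauf} and {\sc Montgomery} \cite[Theorem 1.1]{KM} compactified it, for
$0<\alpha<2$, to a manifold with corners that carries a $C^1$ extension of the
time--changed flow, non-trivial on the boundary. We give a short proof of their
theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}\quad\\
Let $Z_{i,j}>0$, $\alpha>0$ and $E\in\bR$. There is a compact manifold with
corners $\wSE$ of dimension $2d(n-1)-1$ with these properties.
\begin{enumerate}[1.]
\item
Its interior is diffeomorphic to $\hSE\setminus\{U=-E\}$.
\item
After the time change \eqref{eq:rescale}, the $n$--body flow on the interior
extends to a $C^\infty$ flow on $\wSE$. This flow is defined for all times and
leaves the boundary invariant.
\item
If $(n,d)\neq(2,1)$, the flow on the boundary is non-trivial. For $E\neq0$ its
rest points are nowhere dense in $\partial\wSE$. For $E=0$ they are nowhere
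dense in the non-empty part of $\partial\wSE$ where $U\neq0$.
\end{enumerate}
\end{theorem}
The exception in Part 3, tacit in \cite{KM}, cannot be avoided. For two bodies
on a line $\wSE$ is one-dimensional, so its boundary is a finite set.

The space $\wSE$ and the time change are those of \cite{KM}
(Remark \ref{rem:KM}). We obtain $C^\infty$ regularity by using logarithmic
boundary coordinates. In the usual blow-up coordinates the same proof gives a
$C^1$ flow if $\alpha\ge1$, and a real-analytic one if $\alpha=1$. For
$\alpha<1$ the usual coordinates have to be changed, even for two bodies
(Subsection \ref{sub:two}).

The proof rests on three observations.
\begin{enumerate}[$\bullet$]
\item
If we add the constant $1$ to the list of mutual distances, then collision and
escape become the same event: a ratio of two lengths tends to zero.
\item
Sort the edges of a spanning tree on the bodies, together with the constant
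$1$. The directions of the edges and the ratios of successive lengths form a
corner chart. Minimal spanning trees show that these charts cover
(Sections \ref{sec:notation} and \ref{sec:conf}).
\item
In such a chart every mutual distance is a monomial in the ratios, or the
inverse of one, times a positive analytic function. So a single computation
extends the vector field to all faces and corners (Section \ref{sec:energy}).
\end{enumerate}
The only outside tools are the inverse function theorem and the basic existence
theorem for ordinary differential equations. Appendix \ref{sec:app} fixes the
terminology for corners.

\subsection{History and Comparisons}
Attaching an invariant boundary at collision is {\sc McGehee}'s idea
\cite{McG}. For a boundary at infinity see \cite{DMMY}, and for a recent blow-up
of colliding subsystems see \cite{DQ}. The rescalings of velocity and time below
are taken from \cite{KM}, where they are compared with those of {\sc Wang}
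\cite{Wa}.

In \cite{KM} the corner structure is derived from {\sc Melrose}'s iterated
blow-up \cite{Me}, through a theorem of {\sc Ammann}, {\sc Mougel} and
{\sc Nistor} \cite[Theorem 5.12]{AMN}. The flow is then studied in cluster
coordinates, separately at collisions, at infinity, and for clusters at
infinity. Our argument needs neither the blow-up theory nor these cases.
We do not revisit the further results of \cite{KM} on the dynamics within the
faces and on the topology of the boundary.

The geometric ingredients are known. Compactification by taking the closure of a
family of direction maps goes back to {\sc Fulton} and {\sc MacPherson}
\cite{FM} and to {\sc De Concini} and {\sc Procesi} \cite{DP}. Real versions
with corners are due to {\sc Axelrod} and {\sc Singer} \cite{AS} and to
{\sc Gaiffi} \cite{Ga}, and {\sc Sinha} \cite{Si} works with directions and
ratios of distances. Lemma \ref{lem:charts} is a statement of this known type.
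Its charts are modelled on the sectors of {\sc Hepp} \cite{He} and on the
spanning tree charts of renormalization theory, see {\sc Berghoff} \cite{Be}.
The tree is selected by {\sc Kruskal}'s algorithm \cite{Kr}. The change of
smooth structure in Lemma \ref{lem:log} is the logarithmic blow-up of
{\sc Hassell}, {\sc Mazzeo} and {\sc Melrose} \cite{HMM}. Our contribution is to
combine these devices into a direct proof of Theorem \ref{thm:main}. None of the
results just cited is assumed.

%
\section{Notation}\label{sec:notation}
%
\subsection{Equations of motion}
We give $M:=\{q\in(\bR^d)^n\mid\sum_im_iq_i=0\}$ the mass inner product
$\langle q,\tilde q\rangle=\sum_im_i\,q_i\cdot\tilde q_i$, with norm
$\|\cdot\|$, gradient $\nabla$ and unit sphere $\bS$. Standard Euclidean norms
are written $|\cdot|$. Let $A$ be the set of pairs $a=(i,j)$ with
$1\le i<j\le n$, and put
\[
\ell_a(q):=q_i-q_j,\qquad r_a:=|\ell_a|,\qquad u_a:=\ell_a/r_a .
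\]
The potential $U=\sum_{a\in A}Z_ar_a^{-\alpha}$ is defined on
$\hM:=\{q\in M\mid\mbox{all }r_a>0\}$. In terms of the velocities $v_i=p_i/m_i$,
\[
\dot q=v,\quad\dot v=\nabla U(q),\qquad
\hSE=\big\{(q,v)\in\hM\times M\ \big|\ \tfrac12\|v\|^2=E+U(q)\big\}.
\]
We add one more label $*$, setting
\[
A_*:=A\cup\{*\},\qquad \ell_*=r_*=u_*:=1\in\bR .
\]

\subsection{Ordered trees}
Regard $A$ as the edge set of the complete graph on $\{1,\ldots,n\}$.
\begin{defi}\quad\\
An {\bf ordered tree} $T=(a_1,\ldots,a_n)$ is a list, in any order, of the label
$*$ and the $n-1$ edges of a spanning tree. Its {\bf coordinates} $(u,s)$ are
the directions $u_a\in S^{d-1}$ of these edges and the ratios
\[
s_k:=r_{a_k}/r_{a_{k+1}}\qquad(k=1,\ldots,n-1).
\]
\end{defi}
For $k\le l$ write $s_{k,l}:=s_k\cdots s_{l-1}=r_{a_k}/r_{a_l}$, so that
$s_{k,k}=1$.

Summing along the path in the tree that joins the two bodies of a pair $b$ gives
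$\ell_b=\sum_l\pm\ell_{a_l}$. For $b=*$ we take the sum with the single term
$\ell_*$. Let $k(b)$ be the largest index $l$ in the sum. Then
\begin{equation}
\ell_b=r_{a_{k(b)}}\,y_b\qquad\mbox{with}\qquad
y_b:=\sum_l\pm\,s_{l,k(b)}\,u_{a_l}\qquad(b\in A_*),
\label{eq:y}
\end{equation}
and $y_b$ is a {\em polynomial} in $(u,s)$. It follows that
\begin{equation}
u_b=\frac{y_b}{|y_b|},\qquad\mbox{and}\qquad
\frac{r_b}{r_c}=s_{k(b),k(c)}\,\frac{|y_b|}{|y_c|}\quad\mbox{if }k(b)\le k(c).
\label{eq:ratio}
\end{equation}
Our charts will take values in the open subset
\[
V_T:=\{y_b\neq0\mbox{ for all }b\in A_*\}\quad\mbox{of}\quad
(S^{d-1})^{n-1}\times[0,\infty)^{n-1}.
\]
The vectors $\ell_a$ of the tree edges are linear coordinates on $M$. Their
lengths are determined by $s$, because $r_*=1$. So $q\mapsto(u,s)$ is an
analytic diffeomorphism from $\hM$ onto the dense subset
$\{s_1\cdots s_{n-1}>0\}$ of $V_T$.

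\begin{lemma}[covering]\label{lem:cover}\quad\\
For each $q\in\hM$ there is an ordered tree $T$ such that the coordinates of $q$
lie in the compact set
\[
K_T:=\{\mbox{all }s_k\le1,\mbox{ all }|y_b|\ge1\}\subseteq V_T.
\]
\end{lemma}
\begin{proof}
Go through $A_*$ in order of non-decreasing $r_a(q)$. Keep $*$, and keep each
edge that does not close a cycle with the edges already kept. The result is an
ordered tree with all $s_k\le1$. If $b$ was kept, then $|y_b|=1$. If $b$ was
discarded, its path consists of edges that came before $b$. So
$r_b\ge r_{a_{k(b)}}$, which means $|y_b|\ge1$.
\end{proof}

%
\section{Compactifying the configuration space}\label{sec:conf}
%
\subsection{Corner charts}
For non-empty $B\subseteq A_*$ let $\theta_B(q)$ be the unit vector in the
direction of $(\ell_b(q))_{b\in B}$. The map $\Theta:=(\theta_B)_B$ sends $\hM$
into a product of spheres. We define the compact space
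\[
\wM:={\rm closure}\big(\Theta(\hM)\big).
\]
\begin{lemma}[tree charts]\label{lem:charts}\quad\\
The coordinates $(u,s)$ of the ordered trees extend to a real-analytic corner
atlas $\kappa_T:O_T\to V_T$ of $\wM$, with interior $\Theta(\hM)\cong\hM$. The
sets $\kappa_T^{-1}(K_T)$ cover $\wM$.
\end{lemma}
\begin{proof}
Fix $T$. Given $B$, let $k:=\max_{b\in B}k(b)$. By \eqref{eq:y},
\begin{equation}
(\ell_b)_{b\in B}=r_{a_k}\,\big(s_{k(b),k}\,y_b\big)_{b\in B}.
\label{eq:theta}
\end{equation}
The vector in parentheses on the right has no zero on $V_T$, since one of its
components is a $y_b$. So $\Theta$, written in the coordinates $(u,s)$, extends
to an analytic map $\Theta_T$ on $V_T$. By density its values lie in $\wM$.

Conversely, $u_a=\theta_{\{a\}}$, and $r_a/r_b$ is the quotient of the norms of
the two components of the unit vector $\theta_{\{a,b\}}$. So $(u,s)$ extends to
a continuous map
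\[
\kappa_T:\wM\to(S^{d-1})^{n-1}\times[0,\infty]^{n-1},
\]
and $O_T:=\kappa_T^{-1}(V_T)$ is open. The maps $\kappa_T:O_T\to V_T$ and
$\Theta_T:V_T\to O_T$ are inverse to each other on the dense subsets
corresponding to $\hM$, and hence everywhere.

By Lemma \ref{lem:cover} the compact set $\bigcup_T\Theta_T(K_T)$ contains
$\Theta(\hM)$, so it equals $\wM$.

Finally, each coordinate of a second tree is given on the overlap by one of the
expressions \eqref{eq:ratio}, or by the reciprocal of the second one. It is
finite there, and therefore analytic in $(u,s)$.
\end{proof}
From now on we identify $\hM$ with the interior of $\wM$. The next two remarks
relate $\wM$ to the literature.

\begin{remark}[the space of Knauf and Montgomery]\label{rem:KM}\quad\\
Let $\overline M$ be the radial compactification of $M$, with boundary
coordinate $1/\|q\|$ as in \cite[Sect.\ 4.6.2]{KM}. It is a closed hemisphere in
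$M\oplus\bR$, embedded by $\theta_{A_*}$. In \cite[Sect.\ 3.4]{KM} one blows up,
in separate copies of $\overline M$, the closure of each collision subspace and
each intersection of such a closure with $\partial\overline M$. Then one takes
the closure of $\hM$ in the product of the results.

Read $\ell_*$ as the last coordinate of $M\oplus\bR$. Each center of blow-up is
then cut out by the linear equations $\ell_b=0$ $(b\in B)$. Here $B$ consists of
the pairs inside the clusters of a partition of $\{1,\ldots,n\}$, without or
with $*$. Blowing up this center means taking the closure of the graph of
$\theta_B$. Any other set $B$ has the same kernel as a set $B'$ of this form:
take the components of the graph with edge set $B\cap A$ as clusters. So
$\theta_B$ is an analytic function of $\theta_{B'}$, and the two closures agree.

The tree charts also give the usual smooth structure. By \eqref{eq:theta} the
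$\theta_B$ and the radial coordinates of the blow-ups are analytic in $(u,s)$.
Conversely, $r_a/r_b$ is the quotient of the scalar products of the two
components of $\theta_{\{a,b\}}$ with $\theta_{\{a\}}$ and $\theta_{\{b\}}$.
\hfill$\Diamond$
\end{remark}

\begin{remark}[embedded faces]\quad\\
Where $s_k$ is the only vanishing ratio, the vanishing components of
$\theta_{A_*}$ are those with $k(b)\le k$. This set of labels is locally
constant on the stratum of codimension one, and it differs for different $k$.
So no boundary hypersurface meets itself at a corner, as {\sc Melrose}'s
definition \cite{Me} requires.
\hfill$\Diamond$
\end{remark}

\subsection{Logarithmic coordinates}
The potential will involve the powers $s_k^\alpha$. To make them smooth we
restrict each chart to $\{\mbox{all }s_k<2\}$, which still contains $K_T$, and
set
\begin{equation}
x_k:=\frac1{1-\log s_k},\qquad\mbox{that is,}\qquad s_k=e^{1-1/x_k},
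\label{eq:x}
\end{equation}
with $x_k=0$ for $s_k=0$. Every positive power of $s_k$ is a $C^\infty$ function
of $x_k$.

\begin{lemma}\label{lem:log}
The charts $(u,x)$ form a $C^\infty$ corner atlas of $\wM$.
\end{lemma}
\begin{proof}
Consider a point in the overlap with a second chart $(\tilde u,\tilde s)$. The
functions $\tilde u$ and $\tilde s$ are analytic in $(u,s)$, hence smooth in
$(u,x)$. So $\tilde x_k$ is smooth if $\tilde s_k>0$ at the point.

If $\tilde s_k=0$ there, then by \eqref{eq:ratio} $\tilde s_k$ is a positive
analytic function times a product of some of the $s_l$. Since
$d\tilde s_k\neq0$, exactly one of these factors vanishes at the point. So
locally $\tilde s_k=s_le^\varphi$ with $\varphi$ analytic, and
$\tilde x_k=x_l/(1-x_l\varphi)$ is smooth.
\end{proof}
Below, `smooth' refers to this atlas. It has the same interior, with the same
smooth structure there, and the same faces as the atlas $(u,s)$.

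\subsection{Extending the potential and the force}
On $\hM$ we define
\[
\rho:=U^{-1/\alpha},\qquad h:=\frac U{1+U},\qquad
f:=\rho\,\frac{\nabla U}U,\qquad\mu_b:=\frac\rho{r_b}\quad(b\in A).
\]
Differentiating $U$ gives
\begin{equation}
\langle f,\xi\rangle
=-\alpha\sum_{b\in A}Z_b\,\mu_b^{\alpha+1}\;u_b\cdot\ell_b(\xi)
\qquad(\xi\in M).
\label{eq:f}
\end{equation}
\begin{lemma}[coefficients]\label{lem:coeff}\quad\\
In each tree chart, $\mu_b$, $h$ and $f$ are analytic functions of $u$, the
$s_k$ and the $s_k^\alpha$. In particular they extend smoothly to $\wM$.
\end{lemma}
\begin{proof}
Let $a_j$ be the first edge in the list $T$, so $j\in\{1,2\}$, and let $a_p=*$.
For all $b\in A$ we have $k(b)\ge j$, and so
$\nu_b:=r_{a_j}/r_b=s_{j,k(b)}/|y_b|$. The functions $\nu_b$, $\nu_b^\alpha$ and
\[
W:=r_{a_j}^\alpha U=\sum_{b\in A}Z_b\,\nu_b^\alpha\ \ge\ Z_{a_j}>0
\]
are of the stated kind. So are $\mu_b=\nu_bW^{-1/\alpha}$ and
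$\mu_b^\alpha=\nu_b^\alpha/W$, and then $f$, by \eqref{eq:f} and
\eqref{eq:ratio}. Finally, $r_{a_j}=1/s_1$ if $p=1$, and $r_{a_j}=s_{1,p}$ if
$p>1$. Therefore
\begin{equation}
h=\frac{s_1^\alpha W}{1+s_1^\alpha W}\quad(p=1),\qquad
h=\frac W{W+s_{1,p}^\alpha}\quad(p>1),
\label{eq:h}
\end{equation}
with positive denominators.
\end{proof}
In particular $U=h/(1-h)$ extends to a continuous map $\wM\to[0,\infty]$.

%
\section{Compactifying the energy surfaces}\label{sec:energy}
%
\subsection{Rescaling velocities and time}
Fix $E\in\bR$. The function
\[
g:=\frac{E+U}{1+U}=E+(1-E)\,h
\]
is smooth on $\wM$. Where $U>-E$, we follow \cite{KM} and set
\begin{equation}
v=\sqrt{2(E+U)}\;w,\qquad\frac{dt}{d\tau}=\frac{g\,\rho}{\sqrt{2(E+U)}}>0.
\label{eq:rescale}
\end{equation}
The map $(q,v)\mapsto(q,w)$ is a diffeomorphism
\begin{equation}
\hSE\setminus\{U=-E\}\ \longrightarrow\ \{q\in\hM\mid g(q)>0\}\times\bS.
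\label{eq:interior}
\end{equation}
The component of $\dot v=\nabla U$ perpendicular to $w$ reads
$\sqrt{2(E+U)}\,\dot w=\nabla U-\langle\nabla U,w\rangle w$. So, with a prime
for $d/d\tau$, the equations of motion become
\begin{equation}
q'=g\,\rho\,w,\qquad w'=\tfrac12h\,\big(f-\langle f,w\rangle w\big).
\label{eq:ode}
\end{equation}
These define a vector field on all of $\hM\times\bS$, whatever the sign of $g$.

We also note that along any curve in $\hM$, with $\lambda_a:=r_a'/r_a$ and hence
$\lambda_*=0$,
\begin{equation}
s_k'=(\lambda_{a_k}-\lambda_{a_{k+1}})\,s_k,\qquad
x_k'=(\lambda_{a_k}-\lambda_{a_{k+1}})\,x_k^2 .
\label{eq:sx}
\end{equation}

\subsection{Hill's region}
We define
\[
\wM_E:=\{g\ge0\}\subseteq\wM,\qquad\wSE:=\wM_E\times\bS .
\]
\begin{lemma}\label{lem:hill}
$\wM_E$ is a compact manifold with corners, with interior $\hM\cap\{g>0\}$.
\end{lemma}
\begin{proof}
For $E\ge0$ we have $\wM_E=\wM$, and $g>0$ on $\hM$. So let $E<0$.

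Consider the dilation field $D(q)=q$ on $\hM$. It fixes the $u_a$ and has
$\lambda_a=1$ for all $a\in A$. By \eqref{eq:sx} it extends smoothly to $\wM$,
with $Dx_k=0$ where $x_k=0$. Homogeneity of $U$ gives $Dh=-\alpha h(1-h)$, first
on $\hM$ and then on $\wM$.

At a zero of $g$ we have $h=-E/(1-E)\in(0,1)$, so $Dg\neq0$. Thus $dg$ is
linearly independent of the differentials of those $x_k$ that vanish at the
point. By the inverse function theorem, $g$ and these $x_k$ are part of a local
coordinate system. This is a corner chart for $\{g\ge0\}$.
\end{proof}
So $\wM_E$ is the closure of Hill's region $\{U\ge-E\}\subseteq\hM$, and $\wSE$
is the space defined in \cite[Sect.\ 4.1]{KM}. Together with
\eqref{eq:interior}, Lemma \ref{lem:hill} proves Part 1 of
Theorem \ref{thm:main}.

\subsection{Extending the flow}
\begin{proof}[Proof of Theorem \ref{thm:main}, Part 2]
Applying $\ell_a$ to the first equation in \eqref{eq:ode} gives, for $a\in A$,
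\begin{equation}
\lambda_a=g\,\mu_a\;u_a\cdot\ell_a(w),\qquad
u_a'=g\,\mu_a\,\ell_a(w)-\lambda_a\,u_a .
\label{eq:u}
\end{equation}
In a tree chart the vector field consists of the equations for $u_a'$ in
\eqref{eq:u}, for $x_k'$ in \eqref{eq:sx} and for $w'$ in \eqref{eq:ode}. By
Lemma \ref{lem:coeff} all right hand sides are smooth up to the boundary. These
extensions agree on overlaps by density, and $x_k'$ is a smooth multiple of
$x_k$. So by Lemma \ref{lem:flow} they generate a smooth flow on the compact
space $\wM\times\bS$, defined for all $\tau$ and preserving the boundary.

On $\hM\times\bS$ we have $U'=gU\langle f,w\rangle$. Hence, by continuity,
\[
g'=g\,(1-E)\,h(1-h)\,\langle f,w\rangle
\]
everywhere. So the flow preserves the sign of $g$, and it restricts to $\wSE$
and to $\partial\wSE$.
\end{proof}

\subsection{The flow on the boundary}
\begin{proof}[Proof of Theorem \ref{thm:main}, Part 3]
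First we show that $f$ vanishes nowhere on $\wM$. On $\hM$ we have
\[
\sum_{b\in A}Z_b\mu_b^\alpha=1\qquad\mbox{and}\qquad
\ell_b\big(q/\rho(q)\big)=u_b/\mu_b .
\]
Fix a point of $\wM$ and let $B$ be the set of pairs with $\mu_b>0$ there. At
this point $(u_b/\mu_b)_{b\in B}$ is a limit of vectors in the range of the
linear map $(\ell_b)_{b\in B}$. So it equals $(\ell_b(\xi))_{b\in B}$ for some
$\xi\in M$, and \eqref{eq:f} gives $\langle f,\xi\rangle=-\alpha\neq0$.

By \eqref{eq:ode}, over a point with $h>0$ there are thus at most two rest
points, with $w=\pm f/\|f\|$. For every $E$ there are such points in
$\partial\wM_E$, namely the total collisions $\lim_{c\searrow0}cq$, where
$h=g=1$.

It remains to consider $\{h=0\}$. This set misses $\wM_E$ for $E<0$, and is
excluded from the claim for $E=0$. So let $E>0$. By \eqref{eq:h} it is the face
$\{s_1=0\}$ of the charts with $a_1=*$. The direction $Q:=q/\|q\|$ is a smooth
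function of $\theta_A$, and so extends to $\wM$. On the dense part of the face
where $s_2\cdots s_{n-1}>0$, all mutual distances have finite, positive ratios,
so $Q\in\hM$. There \eqref{eq:ode} gives by continuity
\[
Q'=E\,\rho(Q)\,\big(w-\langle Q,w\rangle Q\big),
\]
and again there are at most two rest points, with $w=\pm Q$.

Since $(n,d)\neq(2,1)$, the sphere $\bS$ has positive dimension, so the
complement of two points is dense in it. The claim follows, because the set of
rest points is closed.
\end{proof}

\begin{remarks}\quad\\[-6mm]
\begin{enumerate}[1.]
\item
{\bf Zero energy:} For $E=0$ the face $\{U=0\}$ consists of rest points, as in
\cite{KM}. But then $g=h$, and \eqref{eq:ode} can be divided by $h$. The proofs
above apply to the resulting field, whose rest points are nowhere dense in the
whole boundary.
\item
{\bf The usual blow-up coordinates:} We needed \eqref{eq:x} only to make
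$s_k^\alpha$ smooth. For $\alpha\ge1$ this power is $C^1$ in $s_k$. So, by the
first equation in \eqref{eq:sx}, the whole section holds in the charts $(u,s)$
with $C^1$ in place of $C^\infty$. For integer $\alpha$ it holds there with
real-analytic in place of $C^\infty$.
\item
{\bf Roots:} For any $\alpha>0$ one may also use the coordinates $s_k^{1/N}$,
with an integer $N\ge1/\alpha$. They form an atlas by the proof of
Lemma \ref{lem:log}, and the vector field is $C^1$ in them. Unlike the $x_k$,
they retain the linear rates of approach to the boundary.
\hfill$\Diamond$
\end{enumerate}
\end{remarks}

\subsection{Two bodies in the plane}\label{sub:two}
This example shows that for $\alpha<1$ the flow is not differentiable in the
coordinates $(u,s)$. Take $n=d=2$, reduced mass one and $U=r^{-\alpha}$. The
distance $r$ is the coordinate $s_1$ of the tree $((1,2),*)$. Let $\phi$ be the
polar angle of $w$, let $\psi$ be the angle from $q$ to $w$, and put
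$z:=r^\alpha$. Then $h=1/(1+z)$, $g=(1+Ez)/(1+z)$, and \eqref{eq:ode} becomes
\[
z'=\alpha\,g\,z\cos\psi,\qquad
\psi'=\big(\tfrac\alpha2h-g\big)\sin\psi,\qquad
\phi'=\tfrac\alpha2h\sin\psi .
\]
This system is analytic in $(z,\psi,\phi)$. At $z(0)=0$, $\psi(0)=\pi/2$ we find
\[
\partial\phi(\tau)/\partial z(0)=-\tfrac\alpha2\tau+O(\tau^2).
\]
So for small $\tau\neq0$, $\phi(\tau)=c_0+c_1r(0)^\alpha+O(r(0)^{2\alpha})$ with
$c_1\neq0$. If $\alpha<1$, this is not differentiable in $r(0)$ at $0$. The
differentiability asserted in \cite[Sect.\ 4.5]{KM} therefore needs, in that
range, a change of boundary coordinates such as \eqref{eq:x}.

\appendix
%
\section{Appendix: Flows on manifolds with corners}\label{sec:app}
%
A {\em corner chart} is a homeomorphism onto an open subset of
$[0,\infty)^k\times\bR^{m-k}$. Its first $k$ components are the
{\em boundary coordinates}. A map on such a subset is $C^r$, or analytic, if it
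locally extends to a map of that class on an open subset of $\bR^m$. A
{\em manifold with corners} is a paracompact Hausdorff space with an atlas of
corner charts whose transition maps are $C^\infty$. Its {\em interior} is the
set where no boundary coordinate vanishes. Our charts with values in
$(S^{d-1})^{n-1}\times[0,\infty)^{n-1}$ become corner charts when composed with
charts of the spheres.

\begin{lemma}\label{lem:flow}\quad\\
Consider a $C^r$ vector field, $1\le r\le\infty$, on a compact manifold with
corners. Assume that in the charts of some atlas each boundary coordinate obeys
$x_k'=c_kx_k$ with $c_k$ of class $C^r$. Then the field generates a $C^r$ flow,
defined for all times, that preserves the interior and the boundary.
\end{lemma}
\begin{proof}
Extend the $c_k$ and the remaining components locally to an open subset of
$\bR^m$. The extended field has a local $C^r$ flow, along which
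$x_k(\tau)=x_k(0)\exp\int_0^\tau c_k$. So each $x_k$ stays positive or stays
zero, and the local flow restricts to the manifold. By uniqueness of solutions
these local flows fit together. By compactness they have a common time of
existence, so the flow is complete.
\end{proof}

\end{document}
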